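\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\e}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\operatorname{wt}}
\allowdisplaybreaks
\title{Monochromatic arm exponents with weighted bottlenecks\\ for critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
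\begin{document}
\maketitle

\begin{abstract}
When an annulus has exactly $k$ disjoint black crossings, these crossings must pass between certain pairs of touching white clusters. We weight the $k$-arm event by a factor $\lambda\in[0,1]$ for each such bottleneck. The resulting exponent $\xi_k(\lambda)$ varies continuously from the monochromatic $k$-arm exponent at $\lambda=1$ to the $(k+1)$-arm exponent at $\lambda=0$. We determine $\xi_2(\lambda)$ from Cai's three-arm equation with coupling constant $1-\lambda$. The backbone exponent and the three-arm exponent are thus the endpoints of one exactly solvable family. For every $k\ge2$, we determine the joint law of the $k$-arm event and the number of bottlenecks in an annulus through one explicit linear integral equation. The proof combines inclusion--exclusion over minimal separating families of clusters with conformal welding.
\end{abstract}

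\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Critical site percolation on the triangular lattice has a conformally invariant scaling limit~\cite{Smi}, whose interfaces form the conformal loop ensemble $\CLE_6$~\cite{CN}. Arm exponents were among the first quantities computed from this limit. One arm has exponent $5/48$~\cite{LSW}, and $n$ disjoint arms that use both colors have exponent $\alpha_n=(n^2-1)/12$~\cite{SW}.

Disjoint arms of a single color proved much harder. Beffara and Nolin~\cite{BN} showed that their exponents $\xi_n$, $n\ge2$, exist and lie in $(\alpha_n,\alpha_{n+1})$. Nolin, Qian, Sun and Zhuang~\cite{NQSZ} found $\xi_2=0.35666\cdots$ using Liouville quantum gravity (LQG); see~\cite{MW} for another approach. Sun, Xu and Zhuang~\cite{SXZ} then computed the two-arm probability of every annulus. Most recently, Cai~\cite{Cai} identified $\xi_3=0.76928\cdots$ through the spectral threshold of an integro-differential operator, and gave a spectral characterization of $\xi_n$ for $n\ge4$ with a sketched proof.

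The third arm fails when two white clusters together surround the inner boundary, and $\xi_3$ measures the probability that there is no such pair. In this paper we count these pairs, and their analogs for any number of arms. We compute the generating function of their number at every argument $\lambda\in[0,1]$. The main theorem of~\cite{Cai} is the decay rate of this function for two arms at $\lambda=0$.

\subsection{The exponent $\xi_2(\lambda)$ and its analytic characterization}

We work with the scaling limit in the annulus $\{e^{-2\pi\tau}<|z|<1\}$ of modulus $\tau$, with black boundary conditions. The \emph{filling} of a white cluster is its outer interface loop together with the bounded components of the complement of that loop. A \emph{necklace} is a finite family of white clusters whose fillings separate $0$ from $\infty$, and which is minimal under inclusion. For $k\ge2$, Menger's theorem identifies the limiting event $H_k$ of $k$ disjoint black crossings with the event that every necklace has at least $k$ members; see \cite[Section~4]{BN} and \cite[Section~2.1]{Cai}.

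On $H_k$, a \emph{bottleneck} is a pair of touching clusters that lie in a common necklace with exactly $k$ members. Such pairs meet at the black points that are pivotal for $H_k$. Let $N_k$ be the number of bottlenecks, and put
\[
 p_k(\tau,\lambda)=\E\bigl[\lambda^{N_k};H_k\bigr],\qquad 0\le\lambda\le1.
\]
Thus $p_k(\tau,1)=\mathbb P[H_k]$ and $p_k(\tau,0)=\mathbb P[H_{k+1}]$. For a function $h\ge0$ of the modulus, write
\[
 \widehat h(s)=\int_0^\infty h(\tau)\,\eta(2i\tau)\,e^{2\pi s^2\tau/3}\,d\tau,
\]
where $\eta$ is the Dedekind eta function.

We use the operators of~\cite{Cai}. With $x(t)=e^t/(1+e^t)$ and $\bar x=1-x$, they are
\begin{gather*}
 L_0=-\frac{d^2}{dt^2}+\frac14,\qquad
 \mathsf H(t)=\frac{9\sqrt3}{16\pi}\,\frac{2\cosh(t/2)+3}{(2\cosh(t/2)+1)^3},\\
 (T_su)(t)=\int_{\mathbb R}\mathsf H(t-v)\bigl[x(t)^{1+s}x(v)^{1-s}+\bar x(t)^{1+s}\bar x(v)^{1-s}\bigr]u(v)\,dv.
\end{gather*}
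By \cite[Theorem~1.1]{Cai}, $\xi_3=(s_*^2-1/4)/3$, where $s_*\in(3/2,2)$ is the parameter at which $L_0u=T_su$ has a positive bounded even solution. For $0<\lambda<1$, we consider instead
\begin{equation}\label{eq:main}
 L_0u=(1-\lambda)\,T_{-s}u,\qquad u(t)-\cosh(\nu t)\ \text{bounded},\qquad
 \nu=\frac3{2\pi}\arcsin\frac{\sqrt{3\lambda}}2\in\bigl(0,\tfrac12\bigr).
\end{equation}
Given a solution $u$, define $\varphi$ on $(0,1)$ by $\varphi(x(t))=\sqrt{x(t)\bar x(t)}\,u(t)$, and set
\begin{equation}\label{eq:I}
 \begin{gathered}
 \widetilde\varphi(y)=\int_0^1\varphi(x)\bigl(x+y(1-x)\bigr)^{s-2}dx,\\
 I_0=\int_0^1\frac{y^{-s}-y^{3/2}}{1-y^{3/2}}\,\widetilde\varphi(y)\,dy,\qquad
 I_1=\int_0^1\frac{y^{1/2-s}(1-y)(1-y^{1+s})}{(1-y^{3/2})^2}\,\widetilde\varphi(y)\,dy.
 \end{gathered}
\end{equation}
For $s>1$, $I_0$ is a finite part: we subtract $\widetilde\varphi(0)y^{-s}$ from the integrand and add $\widetilde\varphi(0)/(1-s)$ to the integral. For $s>3/2$ we treat $I_1$ in the same way, using $y^{1/2-s}$. Finally, put
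\begin{equation}\label{eq:F}
 \mathscr F_\lambda(s)=\frac{s}{\sin(2\pi s/3)\sin(\pi s)}
 \left(\sin\frac{4\pi s}3+\frac{\sqrt3\,s\,I_0}{2I_0-3I_1}\right).
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\lambda<1$. For each $s\in[0,s_*]$, problem \eqref{eq:main} has a unique solution, which is positive and even. The function $\mathscr F_\lambda$ is meromorphic near $[0,s_*]$ and has a smallest zero $s(\lambda)$ in $(0,s_*]$. As $\tau\to\infty$,
\begin{equation}\label{eq:value}
 p_2(\tau,\lambda)=\exp\{-2\pi\xi_2(\lambda)\tau+o(\tau)\},\qquad
 \xi_2(\lambda)=\frac{s(\lambda)^2-1/4}3.
\end{equation}
Moreover, for $0<s<s(\lambda)$,
\begin{equation}\label{eq:transform2}
 \widehat p_2(s,\lambda)=\frac{\sqrt3}{\mathscr F_\lambda(s)}-\frac{\sqrt3\sin(\pi s/3)}{s}.
\end{equation}
\end{theorem}

The next proposition shows that \eqref{eq:value} tends to the exponent of~\cite{Cai} as $\lambda\downarrow0$ and to that of~\cite{NQSZ} as $\lambda\uparrow1$.

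\begin{proposition}\label{prop:exponent}
For $k\ge2$ and $\lambda\in[0,1]$, the limit $\xi_k(\lambda)=-\lim_{\tau\to\infty}(2\pi\tau)^{-1}\log p_k(\tau,\lambda)$ exists. It is continuous and nonincreasing on $[0,1]$, with $\xi_k(0)=\xi_{k+1}$ and $\xi_k(1)=\xi_k$.
\end{proposition}

\subsection{Proof strategy}

Mark each pair of touching white clusters independently with probability $1-\lambda$. Call a necklace \emph{short} if it has fewer than $k$ members, or has $k$ members and contains a marked pair. Then $p_k(\tau,\lambda)$ is the probability that no necklace is short.

Section~\ref{sec:geometry} writes the indicator of the complementary event as a signed sum over short necklaces. The coefficient of a necklace depends only on what lies inside it. The coefficients satisfy a linear recursion, and their absolute values have a sum bounded in terms of $k$ alone. This identity takes the place of the averaging over boundary marks in~\cite{Cai}.

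In Section~\ref{sec:lqg} we place the CLE on a quantum disk and cut out the clusters of a necklace one at a time. The law of one cut is known from~\cite{LSYZ,Cai}. Iterating it turns the recursion into an explicit integral equation.

As in~\cite{NQSZ,SXZ}, we stop at the largest filling that contains the origin. No other cluster enters this filling, so there is no contribution from clusters cut by the inner boundary. Section~\ref{sec:renewal} then gives a scalar renewal equation, which the Brownian annulus~\cite{ARS} converts into a formula for $\widehat p_k$. All of this is done for $|s|<1/2$, where the moments involved are finite. The exponents are reached by analytic continuation in Sections~\ref{sec:estimates} and~\ref{sec:operator}.

\subsection{Weighted $k$-arm events for all $k\ge2$}\label{sec:higher}

Let $f(p)=p^{3/2}$, write $f[p_1,\dots,p_d]$ for its divided differences, and put $C_*=3\sqrt3/(4\pi)$. A \emph{labelled cycle} is an oriented cycle with $m\ge2$ vertices, taken up to rotation. Each vertex $v$ has a label $p_v>0$, and each pair of neighbors is marked or unmarked. A cycle with two vertices has two edges but only one pair. Shortness is defined as for necklaces, and $\mathcal X$ is the space of short labelled cycles.

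A \emph{ladder} from a cycle $c$ is a plane graph built as follows. Draw a cycle $c'\ne c$ with the same orientation weakly inside $c$. The two cycles must share at least one vertex, and every edge between two shared vertices must belong to both. In the region between the cycles, add any set of noncrossing edges from $c\setminus c'$ to $c'\setminus c$, no two with the same ends. We assign the weights
\begin{equation}\label{eq:rules}
 \begin{array}{ll}
 C_*p_v^{3/2}\,dp_v&\text{to a vertex }v,\\[2pt]
 1/f[p_u,p_v]&\text{to an edge }uv,\\[2pt]
 |f[p_{v_1},\dots,p_{v_d}]|&\text{to a face between $c$ and $c'$ with corners }v_1,\dots,v_d,\\[2pt]
 1-\lambda\ \text{ or }\ \lambda&\text{to a marked or unmarked pair of neighbors on a cycle.}
 \end{array}
\end{equation}
Let $\cW$ be the measure on $\mathcal X$ given by the product of the weights of a cycle. Define $(\cL z)(c)$ by summing over the finitely many ladders from $c$ to a short cycle $c'$, and integrating $z(c')$ against the weights of all vertices, edges, faces and pairs not already in $c$. With $|x|=x_1+\dots+x_m$, put
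\[
 \e_s(c)=\int_{(0,\infty)^m}e^{-p\cdot x}|x|^{-s}dx,\qquad
 \langle z',z\rangle=\int_{\mathcal X}z'z\,\mathbf 1_{\{1\le\min_vp_v<e\}}\,d\cW.
\]
Call $z$ \emph{$s$-admissible} if $z/\e_s$ is bounded and unchanged when all labels are multiplied by the same constant.

\begin{theorem}\label{thm:all}
Let $k\ge2$, $\lambda\in[0,1]$ and $-1/2<s<1/2$. The equation
\begin{equation}\label{eq:linear}
 z+\cL z=\e_s
\end{equation}
has an $s$-admissible solution. The number $\Sigma(s)=\langle\e_{-s},z\rangle$ is finite and is the same for all such solutions, and
\begin{equation}\label{eq:transform}
 \widehat p_k(s,\lambda)=\frac{\sqrt3}{s}\left(
 \frac{\sin(2\pi s/3)\sin(\pi s)}{\sin(4\pi s/3)+\frac{\sqrt3}2s+\sin(\pi s)\,\Sigma(s)}-\sin\frac{\pi s}3\right).
\end{equation}
Moreover, $\xi_k(\lambda)=(R^2-1/4)/3$, where $R$ is the radius of convergence of the Taylor series of the right side at $s=0$.
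\end{theorem}

Formula \eqref{eq:transform} is a Laplace transform in $\tau$ of a generating function in $\lambda$, so it determines the law of $N_k$ on $H_k$. For $k=2$ and $\lambda=1$ we have $\Sigma=0$. That case is the two-arm formula of~\cite{SXZ}, which we use as an input. For $k\ge3$ we have not reduced \eqref{eq:linear} to an equation in one variable, so the description of the exponent is less explicit than in Theorem~\ref{thm:main}.

\section{Necklaces and an inclusion--exclusion identity}\label{sec:geometry}

We use the following standard properties of $\CLE_6$; see~\cite{CN,Wer} and \cite[Section~2.1]{Cai}. The loops are locally finite. No interior point has three interface visits, and no boundary point has two. Fillings are closed Jordan domains, and any two are nested or have disjoint interiors.

We work either in an annulus on the event $H_2$, or in a Jordan domain $D\ni0$. In the second case, the \emph{gate} is the largest filling that contains $0$, and we consider only the clusters outside it. In both cases, a \emph{bead} is a maximal filling among the clusters considered. Beads avoid $0$ and have disjoint interiors, and no point lies in three of them. A cluster whose filling is properly contained in a bead touches no other bead, so necklaces consist of beads.

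\subsection{The order on necklaces}

The union of a necklace $c$ contains a closed curve around $0$. By minimality, this curve can be chosen to visit each bead once, and only cyclically consecutive beads touch: any other contact would split the curve into two shorter ones, one of which winds around $0$. Let $O(c)$ and $O^\infty(c)$ be the components of the complement of $\bigcup c$ that contain $0$ and $\infty$. Each is bounded by $|c|$ arcs, one on each bead. We will use the following fact about $O(c)$, and its analog for $O^\infty(c)$.
\begin{itemize}
\item[$(*)$] Every $A\in c$ contains a point of $\partial O(c)$ that lies in no other bead of $c$. Every such point has a neighborhood contained in $A\cup O(c)$.
\end{itemize}
The first assertion follows from minimality. The second holds because $A$ is a Jordan domain.

Say that a bead is \emph{inside} $c$ if it belongs to $c$ or its interior lies in $O(c)$. Define \emph{outside} in the same way with $O^\infty(c)$. Write $c\le d$ if $O(d)\subset O(c)$, and put
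\[
 \wt(c)=|c|-\frac{\#\{\text{marked pairs in }c\}}{2k+2}.
\]
A necklace has at most $|c|$ touching pairs, so it is short exactly when $\wt(c)<k$. The next lemma is a weighted planar form of the lattice property of minimal separators~\cite{Esc}.

\begin{lemma}\label{lem:lattice}
We have $c\le d$ if and only if every bead of $d$ is inside $c$, and $\le$ is a partial order. Two short necklaces $c,c'$ have a least upper bound $c\vee c'$ among all necklaces, and there is a necklace $c^\circ\subset c\cup c'$ with
\begin{equation}\label{eq:submodular}
 \wt(c\vee c')+\wt(c^\circ)\le\wt(c)+\wt(c').
\end{equation}
\end{lemma}

\begin{proof}
Let $O(d)\subset O(c)$ and $A\in d\setminus c$. By $(*)$, some open disk contained in $A\cup O(d)$ meets both $A$ and $O(d)$. It contains no interior point of a bead of $c$, so it avoids $\bigcup c$. Hence $A$ is inside $c$. Conversely, suppose that the beads of $d$ are inside $c$. Then $O^\infty(c)\subset O^\infty(d)$, and the same argument shows that the beads of $c$ are outside $d$. They therefore avoid $O(d)$, which gives $c\le d$. A bead that is both inside and outside $c$ belongs to $c$, so the relation is antisymmetric.

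Let $S$ be the set of beads of $c\cup c'$ that are inside both necklaces, and $S'$ the set of those outside both. Then $S\cap S'=c\cap c'$, so
\begin{equation}\label{eq:count}
 |S|+|S'|\le|c|+|c'|.
\end{equation}
Let $\Omega$ be the component of $O(c)\cap O(c')$ containing $0$. We claim that $S$ covers $\partial\Omega$. Suppose that $z\in\partial\Omega$ is not covered, and by symmetry that $z\in A\in c$. Since $A$ is not inside $c'$, we have $z\notin O(c')$. Hence $z\in A'$ for some $A'\in c'\setminus c$. No third bead contains $z$, so $(*)$ shows that $A'$ is inside $c$. Then $A'\in S$, a contradiction. Thus $S$ separates $0$ from $\infty$, and by the same argument so does $S'$.

Choose necklaces $c\vee c'\subset S$ and $c^\circ\subset S'$. The first is an upper bound. It is the least one because $O(c\vee c')\supset\Omega$. If $|c\vee c'|+|c^\circ|<|c|+|c'|$, then \eqref{eq:submodular} holds because $c$ and $c'$ have at most $2k$ marked pairs in total. Otherwise $c\vee c'=S$, $c^\circ=S'$ and $S\cup S'=c\cup c'$. Two touching beads of $c$ then lie both in $S$ or both in $S'$, since otherwise their contact point would also lie in a bead of $c'$. The same holds for $c'$, and a pair common to $c$ and $c'$ lies in both $S$ and $S'$. So the total number of marked pairs does not decrease, and \eqref{eq:submodular} follows.
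\end{proof}

\subsection{The signed count}

Let $\cP$ be the set of short necklaces. Assume for now that it is finite; this is verified in Section~\ref{sec:renewal}. Define $\chi:\cP\to\mathbb Z$ by downward induction from
\begin{equation}\label{eq:chi}
 \sum_{d\in\cP,\ d\ge c}\chi(d)=1,\qquad c\in\cP.
\end{equation}
The value $\chi(c)$ depends only on the \emph{interior data} of $c$: the domain $O(c)$, its boundary arcs, the loops in it, and the marks of the pairs formed by these loops and the beads of $c$.

\begin{proposition}\label{prop:mobius}
There is a constant $C_k$ depending only on $k$ such that
\begin{equation}\label{eq:total}
 \sum_{c\in\cP}\chi(c)=\mathbf 1_{\{\cP\ne\varnothing\}},\qquad \sum_{c\in\cP}|\chi(c)|\le C_k.
\end{equation}
Moreover, for every $c\in\cP$,
\begin{equation}\label{eq:recursion}
 \chi(c)+\sum_{\substack{d\in\cP,\ d>c\\ d\cap c\ne\varnothing}}\chi(d)
 =\mathbf 1\{\text{the clusters in $O(c)$ form no short necklace}\}.
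\end{equation}
\end{proposition}

The identities follow from the usual contraction of a poset by joins~\cite{Bjo}. The bound adapts the branching argument for important separators~\cite{Marx,CLL}.

\begin{proof}
For $c\in\cP$ and $J\subset c$, put $\cP(c,J)=\{d\in\cP:d\ge c,\ d\cap J=\varnothing\}$. Let $\cQ$ be either $\cP$ or such a set, and assume that it is nonempty. By Lemma~\ref{lem:lattice}, $\cQ$ is an upper set of $\cP$. Among the minimizers of $\wt$ on $\cQ$, fix one that is maximal in the order, and call it $c_\cQ$.

Apply Lemma~\ref{lem:lattice} to $c_\cQ$ and any $d\in\cQ$. The necklace $c^\circ\subset d\cup c_\cQ$ either belongs to $\cQ$ or is not short. In both cases $\wt(c^\circ)\ge\wt(c_\cQ)$. Hence $\wt(d\vee c_\cQ)\le\wt(d)$, and $d\vee c_\cQ\in\cQ$. Subtracting \eqref{eq:chi} at $d\vee c_\cQ$ from \eqref{eq:chi} at $d$ gives
\[
 \sum_{d'\ge d,\ d'\not\ge c_\cQ}\chi(d')=0.
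\]
By downward induction,
\begin{equation}\label{eq:support}
 \chi(d)=0\quad\text{for all $d\in\cQ$ with $d\not\ge c_\cQ$},\qquad\text{and therefore}\quad\sum_{d\in\cQ}\chi(d)=1.
\end{equation}
Taking $\cQ=\cP$ proves the identity in \eqref{eq:total}. Taking $\cQ=\cP(c,c)$ and subtracting from \eqref{eq:chi} proves \eqref{eq:recursion}.

Now let $\chi(d)\ne0$ and put $c_0=c_\cP\le d$. As long as $c_i\ne d$, choose a bead $A\in c_i\setminus d$ and put $c_{i+1}=c_{\cP(c_i,\{A\})}$. By \eqref{eq:support}, $c_i<c_{i+1}\le d$. Since $c_i$ is a maximal minimizer in an upper set, $\wt(c_{i+1})>\wt(c_i)$. The function $\wt$ takes at most $(k+1)^2$ values on $\cP$, and each step has at most $k$ choices. So the size of the support of $\chi$ is bounded in terms of $k$. Equation \eqref{eq:chi} then bounds its values as well.
\end{proof}

\section{Conformal welding and the necklace kernel}\label{sec:lqg}

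Set $\gamma=\sqrt{8/3}$, and let $\QD$ be the unmarked quantum disk measure~\cite{DMS}. We normalize it so that, after marking $d$ boundary points in cyclic order according to quantum length, the arc lengths have density $|x|^{-5/2}/\Gamma(-3/2)$. The Hermite--Genocchi formula for divided differences gives
\begin{equation}\label{eq:faces}
 \int\frac{(1-e^{-p\cdot x})\,dx}{\Gamma(-3/2)|x|^{5/2}}=f[p_1,p_2]\quad(d=2),\qquad
 \int\frac{e^{-p\cdot x}\,dx}{\Gamma(-3/2)|x|^{5/2}}=\bigl|f[p_1,\dots,p_d]\bigr|\quad(d\ge3).
\end{equation}
Let $\QD_{1,0}(L)$ be the measure on disks of perimeter $L$ with an area mark, which we place at $0$. Its mass is proportional to $L^{-3/2}$. Every disk carries an independent $\CLE_6$.

To define the \emph{cyclic chain} measure, sample $T$ from $dT/T$. Then place a Poisson process of twice-marked CLE-decorated disks on a circle of length $T$. Each disk has an outer arc and an inner arc. We use two known results.
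\begin{enumerate}[leftmargin=*]
\item[(W)] Under $\QD\otimes\CLE_6$, count the boundary-touching loops. The components of the complement of the filling of the chosen loop have the cyclic chain measure weighted by $C_*\int_0^\infty q^{3/2}e^{-q\ell}dq$, where $\ell$ is the total inner length. Given $\ell$, the filling is independent of the chain, and its law depends on $\ell$ by scaling.
\item[(M)] Under $\QD_{1,0}(L)\otimes\CLE_6$, restrict to the event that the gate avoids $\partial D$. Remove all boundary-touching fillings, and let $\widetilde D$ be the component containing $0$. Given its perimeter, $\widetilde D$ is an area-marked quantum disk with an independent $\CLE_6$.
\end{enumerate}
Statement (W) is the welding theorem \cite[Theorem~5.19]{LSYZ}, integrated and normalized as in the proofs of \cite[Lemma~3.1 and Proposition~3.2]{Cai}. Statement (M) is the Markov property of the exploration of boundary-touching loops \cite[Section~5]{MSW}.

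From now on $|s|<1/2$, unless stated otherwise. Let $M$ be the quantum length of the boundary of the gate. Let $\M_L$ be a constant multiple of $M^{1/2-s}\,\QD_{1,0}(L)\otimes\CLE_6$, with independent marks on the pairs. On scale-invariant observables, $\M_L=L^{-1-s}\M_1$. The constant is fixed in the next lemma.

\subsection{The boundary-touching gate}

Let $\omega(L,\ell)$ be the joint density of the total outer and inner lengths of the cyclic chain. It is symmetric and homogeneous of degree $-2$.

\begin{lemma}\label{lem:delta}
We have
\begin{equation}\label{eq:delta}
 \int_0^\infty\omega(L,\ell)\,\ell^{-s}d\ell=\delta(s)L^{-1-s},\qquad\delta(s)=\frac1{2\cos(\pi s/3)}.
\end{equation}
The constant in $\M_L$ can be chosen independently of $s$ so that $\M_1[\text{the gate meets }\partial D]=\delta(s)$.
\end{lemma}

\begin{proof}
Put $h(t)=\log\bigl(\sinh(3t/4)/\sinh(t/2)\bigr)$. By \eqref{eq:faces},
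\[
 \iint L\ell\,\omega(L,\ell)e^{-\mu L-q\ell}dL\,d\ell
 =\int_0^\infty\partial_\mu\partial_qe^{-Tf[\mu,q]}\frac{dT}T
 =-\partial_\mu\partial_q\log f[\mu,q]=\frac{h''(\log(q/\mu))}{\mu q}.
\]
Take $\mu=1$ and integrate against $q^sdq$. Since $h''(t)=\frac14\sinh^{-2}(t/2)-\frac9{16}\sinh^{-2}(3t/4)$, we obtain
\[
 \Gamma(1+s)\Gamma(1-s)\,\delta(s)=\int_{\mathbb R}e^{st}h''(t)\,dt=\pi s\Bigl(\cot\frac{2\pi s}3-\cot\pi s\Bigr).
\]
This is \eqref{eq:delta}. In (W), the mean area of the filling is proportional to $\ell^2$. So, on the event that the gate meets $\partial D$, the pair $(L,M)$ has density proportional to $\omega(L,M)M^{-5/2}M^2$. Multiplying by $M^{1/2-s}$ and using \eqref{eq:delta} proves the last claim.
\end{proof}

\subsection{Cutting out a necklace}

A Jordan domain with $m\ge2$ boundary points, and with marks on the pairs of neighboring arcs, can be viewed as the interior of a necklace. Let $F$ be a nonnegative or bounded scale-invariant function of such interior data, not depending on which boundary point is listed first. For a labelled cycle $c$ with $m$ vertices, put
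\[
 F^\sharp(c)=\int_{(0,\infty)^m}e^{-p\cdot x}\,|x|\,\M_{|x|}[F]\,dx.
\]
Here the first boundary point is uniform, the arcs have lengths $x_1,\dots,x_m$, and the pairs of arcs are marked as in $c$. If $F$ is bounded, then $|F^\sharp|\le\|F\|_\infty\M_1[1]\,\e_s$.

\begin{proposition}[Necklace kernel]\label{prop:kernel}
Let $F\ge0$, and let $G(c)$ be the sum of $F(d)$ over the short necklaces $d>c$ that share a bead with $c$. Then
\begin{equation}\label{eq:kernel}
 G^\sharp=\cL F^\sharp,\qquad
 \M_1\Bigl[\sum_{c\in\cP:\ c\text{ meets }\partial D}F(c)\Bigr]=\delta(s)\,\langle\e_{-s},F^\sharp\rangle.
\end{equation}
\end{proposition}

\begin{proof}
\emph{One cut.} Start from an area-marked disk with at least one boundary point, and weight its arcs by $e^{-p\cdot x}$. Sum over the boundary-touching loops whose filling avoids $0$. By (W), the loop contributes $C_*q^{3/2}dq$ and a factor $e^{-q\ell}$. We regard $q$ as the label of a new vertex, and we distribute $e^{-p\cdot x-q\ell}$ over the disks of the chain.

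Apply Mecke's formula to the disks that contain $0$ or an old boundary point. They become independent quantum disks with these additional points. The gaps between them on the circle of length $T$ are integrated independently against Lebesgue measure. The disks in one gap lie along a single old arc, say with label $p$, and contribute
\[
 \int_0^\infty e^{-Tf[p,q]}dT=1/f[p,q].
\]
We draw an edge from the new vertex to that arc. A disk that avoids $0$ and contains $j\ge1$ old boundary points has $j+2$ labelled arcs. It is a face of the graph, and by \eqref{eq:faces} it contributes the face weight in \eqref{eq:rules}. The disk containing $0$ is again an area-marked disk with labelled arcs. It has an independent CLE and the same gate, so the step can be repeated in it.

\emph{The first identity.} A necklace $d>c$ sharing a bead with $c$ defines a ladder, whose added edges are the touching pairs with one bead in $c\setminus d$ and one in $d\setminus c$. Fix the ladder. Order its new vertices so that each is adjacent to $c$ or to an earlier vertex, and cut the beads out in this order. Every bead of $d$ borders $O(d)$. So, when its turn comes, a new bead is a boundary-touching filling in the component of $0$. Conversely, a sequence of cuts that draws the edges of the ladder produces a separating cycle of beads in which only neighbors touch, and this is a necklace. Multiplying the contributions of the cuts and summing over the new marks gives $\cL F^\sharp$.

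\emph{The second identity.} Call its left side $\Phi$. Mark one point of $\partial D$, give the boundary the label $\mu$, and cut out the beads of $c$ as above. This gives
\begin{equation}\label{eq:boundary}
 \Gamma(1-s)\mu^{s-1}\Phi=\int_0^\infty e^{-\mu L}L\cdot L^{-1-s}\Phi\,dL=\int_{\mathcal X}A_\mu(c)F^\sharp(c)\,\cW(dc).
\end{equation}
Here $A_\mu(c)$ sums the products of the edge and face weights between $\partial D$ and $c$ over all nonempty contact patterns. Mecke's formula gives exactly the same sum for a cyclic chain with one outer point and $|c|$ inner points. Hence
\[
 A_\mu(c)=\iint e^{-\mu L-p\cdot x}L\,|x|\,\omega(L,|x|)\,dL\,dx,
 \qquad\int_0^\infty\mu^{-s}A_\mu\,d\mu=\Gamma(1-s)\delta(s)\,\e_{-s},
\]
where the last equality follows from \eqref{eq:delta} and the symmetry of $\omega$. The measure $\mu^{-s}A_\mu F^\sharp\,d\mu\,d\cW$ is invariant under simultaneous scaling of $\mu$ and the labels. It therefore gives the same mass to the fundamental domains $\{1\le\mu<e\}$ and $\{1\le\min_vp_v<e\}$. By \eqref{eq:boundary}, the first mass is $\Gamma(1-s)\Phi$. The second is $\Gamma(1-s)\delta(s)\langle\e_{-s},F^\sharp\rangle$.
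\end{proof}

Products of divided differences of the same form occur as graph weights in the generalized Kontsevich model~\cite{BCEG}.

\begin{lemma}\label{lem:symmetry}
We have $\langle\e_{-s},\e_s\rangle<\infty$. If $z\ge0$ is $s$-admissible and $z'\ge0$ is $(-s)$-admissible, then $\langle z',\cL z\rangle=\langle\cL z',z\rangle$.
\end{lemma}

\begin{proof}
For $s\ge0$ we have $|x|^{-s}\le x_i^{-s}$ for every $i$, and for $s<0$ we have $|x|^{-s}\le\sum_ix_i^{-s}$. Hence $\e_s\le C(\min_ip_i)^s\prod_ip_i^{-1}$. Also $f[p,q]\ge\max(p,q)^{1/2}$. In the variables $t_i=\log p_i$, it follows that
\[
 \e_{-s}\e_s\,d\cW\le C\prod_{i\in\mathbb Z/m\mathbb Z}e^{-|t_i-t_{i+1}|/4}\,dt_i,
\]
which is integrable on $\{0\le\min_it_i<1\}$.

The measure $\cW(dc)\cL(c,dc')$ is the product of all the weights of a ladder. It is unchanged when the inside and the outside are exchanged. By Euler's formula it is homogeneous of degree $|c|+|c'|$, so its product with $z'(c)z(c')$ is scale invariant. We may therefore impose the condition $1\le\min_vp_v<e$ on either cycle.
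\end{proof}

\section{The renewal equation on the Brownian annulus}\label{sec:renewal}

\subsection{From the gate to the modulus}

\begin{lemma}\label{lem:annulus}
Let $h\ge0$ be a conformally invariant function of marked percolation in an annulus, and let $\bar h(\tau)=\E[h;H_2]$ at modulus $\tau$. There is a constant $c_0>0$, independent of $h$ and $s$, such that
\begin{equation}\label{eq:annulus}
 \M_1\bigl[h(D\setminus\text{gate});\ \text{the gate avoids }\partial D\bigr]
 =c_0\,\frac{s}{\sqrt3\sin(2\pi s/3)}\,\widehat{\bar h}(s).
\end{equation}
\end{lemma}

\begin{proof}
Count all fillings that contain $0$ and avoid $\partial D$. The intensity of their boundaries is a multiple of the $\SLE_{8/3}$ loop measure~\cite{Wer}. Whether a set is such a filling is determined by the configuration in any neighborhood of that set. Approximating the filling from outside by dyadic polygons shows that the complementary annulus carries an unconditioned percolation. The law of this percolation is conformally invariant \cite[Section~2.1]{SXZ}, and the filling is the gate exactly when $H_2$ holds in the annulus.

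We now use three results of~\cite{ARS}. First, an independent $\SLE_{8/3}$ loop around $0$ cuts $\QD_{1,0}(1)$ into a multiple of $\int\mathrm{BA}(1,m)\times\QD_{1,0}(m)\,m\,dm$, where $\mathrm{BA}(1,m)$ is the Brownian annulus measure with boundary lengths $1$ and $m$. Second, $\mathrm{BA}=2^{-1/2}\eta(2i\tau)\,\mathrm{LF}_\tau\,d\tau$, where $\mathrm{LF}_\tau$ is the Liouville field measure on the annulus of modulus $\tau$. Third, $\int m^{-s}|\mathrm{LF}_\tau(1,m)|\,dm$ is a constant multiple of $s\,e^{2\pi s^2\tau/3}/\sin(2\pi s/3)$. Since $m\cdot m^{-3/2}\cdot m^{1/2-s}=m^{-s}$, these give \eqref{eq:annulus}.
\end{proof}

Put $U=\M_1[1]$ and $V=\M_1[\cP=\varnothing]$. Both are finite by Lemmas~\ref{lem:delta} and~\ref{lem:annulus}. There is no necklace when the gate meets $\partial D$, so
\begin{equation}\label{eq:UV}
 U=\delta+\frac{c_0\,s\,\widehat p_2(s,1)}{\sqrt3\sin(2\pi s/3)},\qquad
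 V=\delta+\frac{c_0\,s\,\widehat p_k(s,\lambda)}{\sqrt3\sin(2\pi s/3)}>0.
\end{equation}
By (M), there is $\Lambda=\Lambda(s)$ such that every scale-invariant $h\ge0$ satisfies
\begin{equation}\label{eq:layer}
 \M_1[h(\widetilde D);\ \text{the gate avoids }\partial D]=\Lambda\,\M_1[h].
\end{equation}
In particular $U=\delta+\Lambda U$. Hence $\Lambda<1$ and $U=\delta/(1-\Lambda)$.

\begin{lemma}\label{lem:constant}
We have $c_0=1$ and $U=\sin(\pi s)/D_0(s)$, where $D_0(s)=\sin(4\pi s/3)+\frac{\sqrt3}2s$.
\end{lemma}

\begin{proof}
In transform form, the two-arm formula of~\cite{SXZ} reads
\[
 \frac{s\,\widehat p_2(s,1)}{\sqrt3\sin(2\pi s/3)}=\frac{\sin\pi s}{D_0(s)}-\delta(s).
\]
Put $r(s)=2\cos(\pi s/3)\sin(\pi s)/D_0(s)-1$. Then \eqref{eq:UV} gives $U=\delta(1+c_0r)$, so $\Lambda=c_0r/(1+c_0r)$.

On the other hand, $\Lambda\delta$ is the $\M_1$-mass of the event that the gate avoids $\partial D$ and meets $\partial\widetilde D$. This means that the annulus outside the gate has a white crossing. By Lemma~\ref{lem:annulus}, $\Lambda$ is a constant multiple of $s\,\widehat\pi(s)/\sin(\pi s/3)$, where $\pi(\tau)$ is the probability of two black arms and one white arm. The exponent of this event is $\alpha_3=2/3$. So the Taylor series of $\widehat\pi$, whose coefficients are nonnegative, has radius of convergence $3/2$. By Pringsheim's theorem, $\Lambda$ is singular at $3/2$. But $r$ is regular there and $r(3/2)=-1$. This forces $c_0=1$, and the formula for $U$ follows.
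\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

The necklaces that avoid $\partial D$ are exactly the necklaces of $\widetilde D$. Iterate the map $D\mapsto\widetilde D$ until the gate meets the boundary. This takes finitely many steps almost everywhere, because $\Lambda<1$. Each necklace is a boundary-touching necklace of exactly one of the resulting domains. By \eqref{eq:kernel} and \eqref{eq:layer},
\begin{equation}\label{eq:intensity}
 \M_1\Bigl[\sum_{c\in\cP}F(c)\Bigr]=\sum_{j\ge0}\Lambda^j\delta\,\langle\e_{-s},F^\sharp\rangle=U\langle\e_{-s},F^\sharp\rangle.
\end{equation}
Taking $F=1$ and using Lemma~\ref{lem:symmetry} gives
\begin{equation}\label{eq:first}
 \M_1[\#\cP]=U^2\langle\e_{-s},\e_s\rangle<\infty.
\end{equation}
For $\lambda=0$, this shows that only finitely many necklaces have at most $k$ members. So Proposition~\ref{prop:mobius} applies for every choice of marks. The inner arc lengths of a necklace have a positive intensity everywhere, by the proof of Proposition~\ref{prop:kernel}. Hence Proposition~\ref{prop:mobius} also applies to the disks in the definition of $F^\sharp$, for almost every $x$.

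Put $z_s=\chi^\sharp/V$, which is $s$-admissible. The transform of the right side of \eqref{eq:recursion} is $V\e_s$. Proposition~\ref{prop:kernel} and \eqref{eq:total} therefore give
\begin{equation}\label{eq:zs}
 z_s+\cL z_s=\e_s,\qquad \cL|z_s|\le C\e_s.
\end{equation}
Taking $F=\chi$ in \eqref{eq:intensity} and using \eqref{eq:total} gives the renewal equation
\begin{equation}\label{eq:renewal}
 U-V=UV\langle\e_{-s},z_s\rangle,\qquad\text{that is,}\qquad\frac1V=\frac1U+\langle\e_{-s},z_s\rangle.
\end{equation}
Now let $z$ be any $s$-admissible solution of \eqref{eq:linear}. By \eqref{eq:zs} at $-s$ and Lemma~\ref{lem:symmetry},
\[
 \langle\e_{-s},z\rangle=\langle z_{-s}+\cL z_{-s},z\rangle=\langle z_{-s},z+\cL z\rangle=\langle z_{-s},\e_s\rangle,
\]
and all these integrals converge absolutely. So $\Sigma(s)$ does not depend on the solution. Substituting \eqref{eq:renewal} and Lemma~\ref{lem:constant} into \eqref{eq:UV} proves \eqref{eq:transform}.

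By Tonelli's theorem, the Taylor series of $\widehat p_k(\cdot,\lambda)$ converges at a real $s$ exactly when the defining integral does. We have $\eta(2i\tau)\sim e^{-\pi\tau/6}$ as $\tau\to\infty$. By the existence of $\xi_k(\lambda)$, proved next, the radius of convergence is therefore $(1/4+3\xi_k(\lambda))^{1/2}$. \qed

\begin{remark}
The rules \eqref{eq:rules} also make sense for a cycle with one vertex and one edge, which represents a cluster touching itself. They give $\langle\e_{-s},\e_s\rangle=\frac23C_*\Gamma(1+s)\Gamma(1-s)=\frac{\sqrt3}2s/\sin(\pi s)$. This matches the linear term of $D_0$, and hence of the backbone equation of~\cite{NQSZ}.
\end{remark}

\section{Estimates for the weighted arm probabilities}\label{sec:estimates}

We prove Proposition~\ref{prop:exponent}. View the annulus $\mathcal A$ as the cylinder $[0,\tau]\times\mathbb R/\mathbb Z$, and let $\mathcal A'$ be a subcylinder. Every white cluster of $\mathcal A'$ lies in a white cluster of $\mathcal A$, which we call its image. The image of a separating family separates. Suppose that $H_k$ holds in $\mathcal A$. Then it holds in $\mathcal A'$, the members of a $k$-member necklace of $\mathcal A'$ have distinct images, and bottlenecks map to bottlenecks.

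\emph{Existence.} Cut $\mathcal A$ along a circle into $\mathcal A_1$ and $\mathcal A_2$, and work on $H_k$. Call a cluster of $\mathcal A_1$ \emph{exposed} if it meets the circle and lies in a $k$-member necklace. For two such necklaces, the sets $S,S'$ of Lemma~\ref{lem:lattice} are again $k$-member necklaces, by \eqref{eq:count}. The one on the side of the circle contains all their exposed clusters. So all exposed clusters lie in a single $k$-member necklace, and they have distinct images.

Two clusters with the same image must both meet the circle. Hence the map on bottlenecks is injective for $\mathcal A_1$, and likewise for $\mathcal A_2$. A bottleneck in both ranges comes from a touching pair of exposed clusters, and there are at most $k$ such pairs. Thus
\[
 N_k(\mathcal A)\ge N_k(\mathcal A_1),\qquad N_k(\mathcal A)\ge N_k(\mathcal A_1)+N_k(\mathcal A_2)-k.
\]
For $\lambda>0$, the function $\tau\mapsto\lambda^{-k}p_k(\tau,\lambda)$ is therefore nonincreasing and submultiplicative, so the limit exists. It lies in $[\xi_k,\xi_{k+1}]$, is nonincreasing in $\lambda$, and has the stated endpoint values. By H\"older's inequality it is concave in $\log\lambda$, so it is continuous on $(0,1)$.

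\emph{Continuity at $0$.} Divide a cylinder of modulus $jT$ into $j$ blocks of modulus $T$. Call a block \emph{good} if it has $k+1$ disjoint black crossings, or if it has $k$ black and two white disjoint crossings. Let $q(T)$ be the probability of this event. Its exponent is $\min(\xi_{k+1},\alpha_{k+2})=\xi_{k+1}$.

On $H_k$, every block that is not good contains a bottleneck. If bottlenecks in two blocks have the same image, then both clusters of that image cross every block in between, and those blocks are good. So at most $2N_k$ blocks are not good. By independence,
\[
 p_k(jT,\lambda)\le\bigl(q(T)+\sqrt\lambda\bigr)^j.
\]
Letting $j\to\infty$, $\lambda\downarrow0$ and $T\to\infty$, in this order, gives $\xi_k(0+)\ge\xi_{k+1}$.

\emph{Continuity at $1$.} By \eqref{eq:first} with $\lambda=0$ and Lemma~\ref{lem:annulus}, $\E[N_k;H_k]$ is finite at modulus $T+1$ for almost every $T>1$. Fix such a $T$. For $0\le i<j$, let $B_i$ be the block over $[iT,(i+1)T+1]$. Let $E_i$ be the event that $H_k$ holds in $B_i$ and that no chain of at most $k$ touching white clusters crosses the subcylinder over $[iT,iT+1]$. These events are increasing. By RSW and FKG, $\mathbb P[E_i]\ge c\,p_k(T+1,1)$, where $c>0$ depends only on $k$.

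On $E=\bigcap_iE_i$, every separating closed curve made of at most $k$ white paths lies in one block. So $H_k$ holds at modulus $jT+1$, and $N_k\le\sum_iN_k(B_i)$. By independence and FKG,
\[
 \E[N_k(B_i)\mid E]\le\frac{\E[N_k(B_i);E_i]}{\prod_{|l-i|\le1}\mathbb P[E_l]}\le C_T.
\]
Jensen's inequality gives $p_k(jT+1,\lambda)\ge\bigl(c\,\lambda^{C_T}p_k(T+1,1)\bigr)^j$. Letting $j\to\infty$, $\lambda\uparrow1$ and $T\to\infty$ gives $\xi_k(1-)\le\xi_k$. \qed

\section{The integro-differential equation and the main theorem}\label{sec:operator}

In this section $k=2$, $0<\lambda<1$ and $\rho=1-\lambda$. Put $\mathsf g(t)=e^{-|t|/2}$, the Green kernel of $L_0$, and define
\[
 P_su=\mathsf g*(T_su),\qquad q_0=\mathsf g*\mathsf H,\qquad Qu=q_0*u,\qquad R_s=P_s-Q.
\]
We need three facts from \cite[Section~6]{Cai}. First, the kernels satisfy $P_s\le Q$ for $|s|\le1$. Second, $P_{-s_*}$ fixes a function that is bounded above and below by positive constants. Third,
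\[
 \int e^{at}q_0(t)\,dt=\frac3{1+2\cos(4\pi a/3)}\quad\text{for }|a|<\tfrac12,
\]
and this integral is infinite for all other real $a$. In particular, $\rho\int e^{at}q_0=1$ exactly when $a=\pm\nu$. Write $\psi(t)=\cosh(\nu t)$, so that $\rho Q\psi=\psi$.

\subsection{Solutions with prescribed growth}

\begin{proposition}\label{prop:jost}
For $-1/2<s\le s_*$, problem \eqref{eq:main} has a unique solution $u_s$, which is positive and even. The map $s\mapsto u_s-\psi\in L^\infty$ is holomorphic near this interval, and $I_0,I_1$ are meromorphic there. Every even solution of $u=\rho P_{-s}u$ with $0\le u\le Ce^{|t|/2}$ is a multiple of $u_s$.
\end{proposition}

\begin{proof}
\emph{The perturbation.} Let $\sigma=\operatorname{Re}s\in(-1/2,2)$ and $t\ge0$, and write $v_+=\max(v,0)$. The kernel of $T_{-s}$ differs from $\mathsf H(t-v)$ by at most
\[
 Ce^{-|t-v|}\bigl(e^{-t}+e^{-v_+}+e^{-(1-\sigma)t-(1+\sigma)v_+}\bigr).
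\]
The integral of this bound against $e^{|v|/2}dv$ is $O\bigl(e^{-t/2}+(1+t)e^{-(2-\sigma)t}\bigr)$. The case $t<0$ is symmetric. So $R_{-s}$ maps functions of size $O(e^{|t|/2})$ to bounded functions, locally uniformly and holomorphically in $s$.

\emph{Existence and uniqueness.} For $|s|\le1$ we have $P_{-s}^j1\le1$. For $0\le s\le s_*$, H\"older's inequality for the iterated integrals gives
\[
 P_{-s}^j1\le(P_{-s_*}^j1)^{s/s_*}(P_0^j1)^{1-s/s_*}\le C
\]
for all $j$. Since $\rho<1$, the operator $I-\rho P_{-s}$ is invertible on $L^\infty$ for $-1/2<s\le s_*$, and hence for nearby complex $s$. Define
\[
 u_s=\psi+\rho(I-\rho P_{-s})^{-1}R_{-s}\psi.
\]
Then $u_s=\rho P_{-s}u_s$, so $u_s$ solves \eqref{eq:main}. For real $s\le s_*$ it equals $\lim_j(\rho P_{-s})^j\psi$. It is therefore even and nonnegative, and it is positive because the kernel is positive. The difference of two solutions is a bounded fixed point of $\rho P_{-s}$, so it vanishes.

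\emph{Nonnegative solutions.} Let $u$ be as in the last assertion, and put $u^\circ=u-\rho(I-\rho Q)^{-1}R_{-s}u$. Then $u^\circ-u$ is bounded and $u^\circ=\rho Qu^\circ$. Iterating gives $u^\circ\ge-C\rho^j$ for all $j$, so $u^\circ\ge0$. By Deny's theorem~\cite{Deny}, a nonnegative solution of this convolution equation is a mixture of its exponential solutions. These are $e^{\pm\nu t}$, so evenness gives $u^\circ=A\psi$ for a constant $A$. Now $u-Au_s$ is a bounded fixed point of $\rho P_{-s}$, and $u=Au_s$.

\emph{The integrals.} We have $|\varphi(x)|\le Cx^\beta$ with $\beta=1/2-\nu>0$. If $\sigma<1$, then $\widetilde\varphi(y)=O(y^{-\epsilon})$ for some $\epsilon<1-\sigma$, and both integrals in \eqref{eq:I} converge. If $1-\beta<\sigma<2$, then
\[
 |\widetilde\varphi(y)-\widetilde\varphi(0)|\le C\int_0^1x^{\beta+\sigma-2}\min(1,y/x)\,dx=O(y^\epsilon)
\]
for some $\epsilon>\sigma-1$. The subtracted integrals then converge. All bounds are locally uniform in $s$, so the finite parts give the meromorphic continuations.
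\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{The equation for the signed count.} Let $|s|<1/2$ again. For two necklaces with two members each, the sets $S,S'$ of Lemma~\ref{lem:lattice} also have two members. Each of the two touching pairs is then equal to $S$ or to $S'$, so the necklaces are comparable. Thus $\cP$ is totally ordered, and $\chi$ is the indicator of its largest element. Define $\varphi$ by
\[
 \zeta(x,y):=V^{-1}(x+y)\,\M_{x+y}[\chi]=(x+y)^{-s}\varphi\Bigl(\frac x{x+y}\Bigr),
\]
where the two arcs have lengths $x$ and $y$. The function $\varphi$ is bounded, nonnegative and symmetric about $1/2$, and $z_s$ is the Laplace transform of $\zeta$.

A necklace $d>c$ shares a bead with $c$ exactly when its other bead is a boundary-touching filling in $O(c)$ that cuts one whole arc off from $0$. Let $\ell$ be the boundary length cut off by such a filling, and $b$ the length of the new arc. By (W), or by \cite[Proposition~3.2]{Cai}, these lengths have a kernel $B(\ell,b)$ with
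\begin{equation}\label{eq:B}
 B(\ell,b)=(\ell b)^{-3/2}\mathsf H\bigl(\log(\ell/b)\bigr),\qquad
 \int_0^\infty e^{-p\ell}B(\ell,b)\,d\ell=C_*\int_0^\infty\frac{q^{3/2}e^{-qb}}{f[p,q]}\,dq.
\end{equation}
On a circle of length one, a uniformly placed arc of length $x$ lies in a given arc of length $\ell$ with probability $(\ell-x)_+$. So \eqref{eq:recursion} gives, for almost every $x\in(0,1)$,
\begin{equation}\label{eq:phi}
 \begin{gathered}
 \varphi(x)+Y(x)+Y(1-x)=1,\\
 Y(x)=\rho\int_x^1(\ell-x)n(\ell)\,d\ell,\qquad n(\ell)=\int_0^\infty B(\ell,b)\zeta(b,1-\ell)\,db.
 \end{gathered}
\end{equation}
We take the continuous version of $\varphi$ given by this formula. It is concave, with
\begin{equation}\label{eq:second}
 -\varphi''(x)=\rho\bigl(n(x)+n(1-x)\bigr).
\end{equation}
If $\varphi(0+)>0$, then $\varphi$ is bounded below. In that case $n(\ell)\ge c\ell^{-2}$ for small $\ell$, so $Y(0+)=\infty$, contradicting \eqref{eq:phi}. Hence $\varphi$ vanishes at both ends, and
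\begin{equation}\label{eq:norm}
 \rho\int_0^1\ell\,n(\ell)\,d\ell=1.
\end{equation}

Put $u(t)=\varphi(x(t))/\sqrt{x(t)\bar x(t)}$. Then $L_0u=-(x\bar x)^{3/2}\varphi''$. The change of variables in the proof of \cite[Proposition~4.1]{Cai} gives $(x\bar x)^{3/2}\bigl(n(x)+n(\bar x)\bigr)=T_{-s}u$. A concave function that vanishes at both ends is the Green potential of its negative second derivative. So \eqref{eq:second} becomes $u=\rho P_{-s}u$. Since $0\le u\le Ce^{|t|/2}$, Proposition~\ref{prop:jost} shows that $u$ is a multiple of $u_s$. The multiple is nonzero by \eqref{eq:norm}.

\emph{Evaluation of $\Sigma$.} Form $I_0$ and $I_1$ from this $\varphi$. Their ratio is the same as for $u_s$. For a cycle with labels $1$ and $y$,
\[
 z_s(1,y)=\Gamma(2-s)\widetilde\varphi(y),\qquad \e_{-s}(1,y)=\Gamma(1+s)\frac{y^{-1-s}-1}{1-y}.
\]
Hence
\begin{equation}\label{eq:sigma}
 \Sigma(s)=\rho\,C_*^2\int_0^1\frac{y^{3/2}}{f[1,y]^2}\,\e_{-s}(1,y)\,z_s(1,y)\,dy
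 =\rho\,C_*^2\,\Gamma(1+s)\Gamma(2-s)\,I_1.
\end{equation}
By homogeneity, \eqref{eq:norm} says that $\rho\int_0^L\ell\int_0^\infty B(\ell,b)\zeta(b,L-\ell)\,db\,d\ell=L^{-s}$. Integrate this against $e^{-L}dL$, and use the $p$-derivative of \eqref{eq:B} at $p=1$. The result is
\[
 \Gamma(1-s)=\rho\,C_*\Gamma(2-s)\int_0^\infty\frac{y^{3/2}f[1,1,y]}{f[1,y]^2}\,\widetilde\varphi(y)\,dy.
\]
Since $\widetilde\varphi(1/y)=y^{2-s}\widetilde\varphi(y)$, the last integral equals
\[
 \int_0^1\frac{y^{3/2}f[1,1,y]+y^{-s}f[y,y,1]}{f[1,y]^2}\,\widetilde\varphi(y)\,dy=I_0-\tfrac32I_1.
\]
Here we used $(1-y)f[1,1,y]=\frac32-f[1,y]$ and $(1-y)f[y,y,1]=f[1,y]-\frac32y^{1/2}$. In particular $2I_0-3I_1>0$ for $|s|<1/2$. Eliminating $\rho$ from \eqref{eq:sigma} gives
\[
 \frac{\sqrt3}2s+\sin(\pi s)\Sigma(s)=\frac{\sqrt3}2s+\frac{3\sqrt3}4\,\frac{s\,I_1}{I_0-\frac32I_1}
 =\frac{\sqrt3\,s\,I_0}{2I_0-3I_1}.
\]
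Together with \eqref{eq:transform}, this proves \eqref{eq:transform2} for $0<s<1/2$.

\emph{Continuation.} Put $s_c=(1/4+3\xi_2(\lambda))^{1/2}$. By Proposition~\ref{prop:exponent}, $\xi_2(\lambda)\le\xi_3$, so $s_c\le s_*$. The left side of \eqref{eq:transform2} is holomorphic for $|s|<s_c$, and it is singular at $s_c$ by Pringsheim's theorem. The right side is meromorphic near $[0,s_*]$ by Proposition~\ref{prop:jost}. So the identity extends to $(0,s_c)$, and $1/\mathscr F_\lambda$ has its first positive pole at $s_c$. Therefore $s_c$ is the smallest positive zero of $\mathscr F_\lambda$, which proves \eqref{eq:value}. \qed

\end{document}
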